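# CHAMP: Handicapped Pairwise Confidence Set for the Best of Correlated Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical procedures for finding the largest of $k$ normal means, namely Bechhofer's selection rule, Gupta's subset and Hsu's multiple comparisons with the best, are calibrated by one constant computed for a balanced design. With unequal variances or correlations, the obvious studentized versions lose their guarantee, and the known covariance-free constants are of Bonferroni size. We prove that the balanced constant can nevertheless be kept for every $k$, every confidence level of at least one half, and every known covariance matrix. It suffices to give each pair of means a handicap, which moves their zone of indecision without changing its length. The balanced design is thus least favourable, and we characterize the equality case. This is the counterpart, for comparisons with the best, of the generalized Tukey conjecture for all pairwise comparisons. It follows that the minimax sample size for selecting the best of $k$ correlated means is exactly Bechhofer's. As $k\to\infty$, this is half of what selecting the largest observation requires. We also give an exact version with unknown variance for symmetric designs, and a version with an estimated covariance. All proofs are in the Supplement.

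## 1 Introduction

### 1.1 Motivation and intuition

Let $X\sim N(\theta,V)$ in $\mathbb R^k$, and let $\rho_{ij}$ be the standard deviation of $X_i-X_j$. A confidence set for the index of the largest mean is usually obtained by testing, for each $i$, that $\theta_i$ is largest, and keeping the indices that are not rejected:
$$\{i: X_j-X_i\le c\,\rho_{ij}\ \text{ for all } j\ne i\}.\tag{1.1}$$
Call the design *balanced* if all $\rho_{ij}$ are equal. In that case (1.1) is the rule of Gupta (1965), and it retains the best index with probability at least
$$D_k(c)=\int\Phi(z+\sqrt2\,c)^{k-1}\varphi(z)\,dz .\tag{1.2}$$
The solution $c_\alpha$ of $D_k(c_\alpha)=1-\alpha$ is the one-sided constant of Dunnett (1955). It also determines the sample size of Bechhofer (1954) and the intervals of Hsu (1984).

Can $c_\alpha$ still be used when the design is not balanced? For all pairwise comparisons, the corresponding question is Tukey's conjecture. Hayter (1984) proved it for independent means, and it remains open for general covariances (Hayter, 1989).

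For comparisons with the best, the answer at first appears to be no. Take
$$V=\operatorname{diag}(0,1,\dots,1),\qquad \theta=0.\tag{1.3}$$
Rule (1.1) retains index 1 with probability $\Phi(c)^{k-1}$, so it needs
$$c\ge s_\alpha:=\Phi^{-1}\{(1-\alpha)^{1/(k-1)}\}.$$
As $k\to\infty$, we have $s_\alpha^2\sim2\log k$ and $c_\alpha^2\sim\log k$. With $c=c_\alpha$, the coverage tends to zero.

The example also suggests a remedy. Index 1 faces $k-1$ independent comparisons, whereas every other index faces positively correlated ones. Each of the others can concede part of its allowance against index 1 at little cost, and index 1 collects $k-1$ such concessions. We therefore replace $c\rho_{ij}$ by $c\rho_{ij}+h_{ij}$, where $h_{ji}=-h_{ij}$. The values of $X_j-X_i$ at which neither index eliminates the other still form an interval of length $2c\rho_{ij}$. The issue is whether such transfers can always repair all $k$ coverage probabilities at once.

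### 1.2 Our contributions

We show that they can. For every $V$ and every $c>0$, there are handicaps under which each of the $k$ coverage probabilities is at least $D_k(c)$. All of them can be made strictly larger unless the design is balanced (Theorem 3.1).

Earlier guarantees with the balanced constant need special structure. Nelson and Matejcik (1995) obtain one under sphericity, which is our balanced case. For general covariances, as produced by common random numbers in simulation, Clark and Yang (1986) and Nelson and Matejcik (1995) use the Bonferroni inequality. The sharpest covariance-free constant for (1.1) follows from the theorem of Mulgund (2026) that the regular simplex has the stochastically largest Gaussian maximum; see also Jin et al. (2026). By (1.3), that constant is at least $s_\alpha$.

Our constant $c_\alpha$ is smaller than $s_\alpha$ for every $k\ge3$, by a factor tending to $\sqrt2$. It is also optimal among all procedures, in two senses. It is the minimax width of a confidence set for the best (Theorem 3.3), and it is the minimax separation needed to select the best (Theorem 3.4).

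The proof adds the same number to all standard errors $\rho_{ij}$, which deforms any design into a balanced one. Along this path we keep the handicaps optimal. Their first-order conditions pair the face $(i,j)$ of one acceptance region with the face $(j,i)$ of another, and log-concavity then determines the sign of the derivative.

We do not settle the generalized Tukey conjecture for all pairs. Our exact results assume that $V$ is known, or known up to scale for the designs of Section 4.1.

### 1.3 Notations

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Throughout, $k\ge3$ and $0<\alpha\le1/2$. Since $D_k(0)=1/k$, we have $c_\alpha>0$. Arrays such as $\rho=(\rho_{ij})$ have zero diagonal, and $\rho+s$ denotes the array with off-diagonal entries $\rho_{ij}+s$. The space of antisymmetric $k\times k$ arrays is $\mathcal H$. Sums over $j\ne l$ run over ordered pairs.

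### 1.4 Organization of the paper

Section 2 constructs the procedure. Section 3 states the comparison inequality and its consequences. Section 4 gives two extensions, Section 5 a numerical illustration, and Section 6 concludes. The Supplement contains the proofs and further references.

## 2 Methodology: CHAMP for the best mean

### 2.1 The model and its coverage probabilities

We observe $X=\theta+\varepsilon$, where $\varepsilon\sim N(0,V)$ and $V$ is known. The matrix $V$ may be singular. We only require the following, which is assumed throughout.

**Condition 2.1 (Positive standard errors).** $\rho_{ij}>0$ for all $i\ne j$.

For an array $b$ of allowances, put
$$F_i(b;\rho)=\Pr\{\varepsilon_j-\varepsilon_i\le b_{ij}\text{ for all }j\ne i\}.$$
This depends on $V$ only through $\rho$, because
$$C^i_{jl}:=\operatorname{Cov}(\varepsilon_j-\varepsilon_i,\ \varepsilon_l-\varepsilon_i)=\tfrac12(\rho_{ij}^2+\rho_{il}^2-\rho_{jl}^2).\tag{2.1}$$
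In a balanced design, $F_i(c\rho;\rho)=D_k(c)$. For $c>0$, define
$$M(\rho,c)=\max_{h\in\mathcal H}\ \min_{1\le i\le k}F_i(c\rho+h;\rho).\tag{2.2}$$
The objective is continuous in $h$ and positive at $h=0$. Moreover,
$$F_i(c\rho+h;\rho)\le\Phi(c+h_{ij}/\rho_{ij})\qquad(j\ne i).\tag{2.3}$$
Together with antisymmetry, this makes the positive superlevel sets of the objective compact. Hence the maximum is attained.

### 2.2 Construction of CHAMP

The Confidence set from HAndicapped Mean Pairs (CHAMP) is obtained as follows.

1. **(Calibration).** Solve $D_k(c_\alpha)=1-\alpha$.
2. **(Handicapping).** Find a maximizer $h$ in (2.2) with $c=c_\alpha$, and set $b=c_\alpha\rho+h$.
3. **(CHAMP).** Report
$$\mathcal A=\{i:X_j-X_i\le b_{ij}\text{ for all }j\ne i\}.$$

By construction,
$$b_{ij}+b_{ji}=2c_\alpha\rho_{ij}.\tag{2.4}$$

### 2.3 Practical guidelines of CHAMP

*Computation.* Each $\log F_i$ is concave in $h$, so Step 2 is a concave program in $k(k-1)/2$ variables. It does not involve $X$. It may be stopped as soon as all $F_i$ reach $1-\alpha$.

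*Bounds on the shortfall.* In the manner of Edwards and Hsu (1983), the set can be accompanied by the upper bounds
$$U_j=\max_{i\in\mathcal A}(X_i-X_j+b_{ij})$$
for $\max_i\theta_i-\theta_j$.

*Selecting a single index.* At most one index $i$ satisfies $X_j-X_i<h_{ij}$ for all $j\ne i$. Let $\hat\imath$ be that index if it exists, and the index of the largest observation otherwise.

## 3 Theory of CHAMP

### 3.1 Validity of the balanced constant

**Theorem 3.1.** *Let $c>0$. The function $s\mapsto M(\rho+s,c)$ is well defined and nonincreasing on $[0,\infty)$, and*
$$M(\rho,c)\ge D_k(c).$$
*Equality holds if and only if the design is balanced.*

This does not follow from the inequality of Slepian (1962). Any unbalanced design has two contrasts $X_j-X_i$ and $X_l-X_i$ with correlation below $1/2$, because a triangle that is not equilateral has an angle above $60^\circ$.

### 3.2 Coverage rate and cardinality of CHAMP

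**Theorem 3.2.** *The allowances satisfy $z_\alpha\le b_{ij}/\rho_{ij}\le2c_\alpha-z_\alpha$. In particular, $\mathcal A$ contains the index of the largest observation. For every $\theta$ and every $i^*\in\arg\max_i\theta_i$, the following hold simultaneously with probability at least $1-\alpha$:*

1. *$i^*\in\mathcal A$;*
2. *$\mathcal A\subset\{j:\theta_{i^*}-\theta_j\le2c_\alpha\rho_{i^*j}\}$;*
3. *$\theta_{i^*}-\theta_j\le U_j$ for all $j$.*

The bound in part 2 does not involve the handicaps, and it has the same form as in a balanced design. A single allowance may exceed its Bonferroni value, so we do not claim that $\mathcal A$ is always contained in the Bonferroni set.

### 3.3 Optimality of CHAMP

Call a set-valued rule $\mathcal S$ *valid* if $\Pr_\theta\{i\in\mathcal S(X)\}\ge1-\alpha$ whenever $\theta_i$ is a largest mean. Define
$$b_{ij}(\mathcal S)=\sup\{x_j-x_i:i\in\mathcal S(x)\},\qquad W(\mathcal S)=\max_{i<j}\frac{b_{ij}(\mathcal S)+b_{ji}(\mathcal S)}{2\rho_{ij}}.$$
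Thus $b_{ij}(\mathcal S)$ is the largest deficit against $j$ at which $i$ is ever retained. Let $W^*(V)$ be the infimum of the width $W(\mathcal S)$ over all valid rules.

**Theorem 3.3.** *For every $V$, we have $W^*(V)\le c_\alpha$, with equality if and only if the design is balanced.*

**Theorem 3.4.**

1. *For every $V$, if $\theta_i-\theta_j\ge c_\alpha\rho_{ij}$ for all $j\ne i$, then $\Pr\{\hat\imath=i\}\ge1-\alpha$.*
2. *If $V$ is proportional to the identity, no selection rule has this property with a smaller constant.*
3. *For the matrix in (1.3), selecting the largest observation requires a constant of at least $s_\alpha$. Moreover, $s_\alpha>c_\alpha$, and $s_\alpha^2/c_\alpha^2\to2$ as $k\to\infty$ with $\alpha$ fixed.*

Suppose that $X$ is the average of $n$ independent normal vectors with known covariance, whose pairwise differences have variance at most $\varsigma^2$. By parts 1 and 2, the smallest sample size that identifies a best mean leading by $\delta$, for every such covariance, is
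$$n=\lceil c_\alpha^2\varsigma^2/\delta^2\rceil .$$
This is Bechhofer's sample size for independent populations of variance $\varsigma^2/2$.

## 4 Two extensions of CHAMP

### 4.1 Extension to unknown variance in symmetric designs

In many standard designs no handicaps are needed.

**Condition 4.1 (Pairwise symmetry).** For all $i\ne j$, there is a permutation $\pi$ exchanging $i$ and $j$ such that $\rho_{\pi(l)\pi(m)}=\rho_{lm}$ for all $l,m$.

The reflection $l\mapsto i+j-l\pmod k$ shows that every circulant covariance satisfies this condition. Hence so does every connected cyclic block design. Connected group-divisible designs satisfy it too.

**Theorem 4.1.** *Under Condition 4.1, $F_i(c\rho;\rho)\ge D_k(c)$ for all $i$ and all $c>0$.*

*Consequently, let $X\sim N(\theta,\sigma^2V)$, with $\rho$ computed from $V$, and let $\nu S^2/\sigma^2\sim\chi^2_\nu$ be independent of $X$. Let $c_{\alpha,\nu}$ be Dunnett's constant, defined by $\operatorname E D_k(c_{\alpha,\nu}S/\sigma)=1-\alpha$. Then the conclusions 1–3 of Theorem 3.2 hold with probability at least $1-\alpha$, with $c_\alpha$ replaced by $c_{\alpha,\nu}S$ and $h=0$.*

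### 4.2 Extension to an estimated covariance

Now let $\varepsilon$ have any distribution. Let $\hat\rho$ come from a covariance estimate that is independent of $X$ and satisfies Condition 2.1, for example one computed on a held-out sample. Put
$$e(\hat\rho)=\max_i\sup_b\big|\Pr\{\varepsilon_j-\varepsilon_i\le b_{ij}\text{ for all }j\ne i\}-F_i(b;\hat\rho)\big|.$$

**Theorem 4.2.** *If CHAMP is computed from $\hat\rho$, with a measurable choice of handicaps, then the conclusions 1–3 of Theorem 3.2 hold for $\hat\rho$ with probability at least $1-\alpha-\operatorname E e(\hat\rho)$.*

The quantity $e(\hat\rho)$ is an error of Gaussian approximation over rectangles. Bounds that allow $k$ to grow with the sample size are given by Chernozhukov, Chetverikov and Kato (2017).

## 5 Numerical illustration

Table 1 evaluates example (1.3) at $\alpha=0.05$, using the tabulated Dunnett constants. The gain is modest for small $k$, and the ratio in the fourth column tends to 2 as $k$ grows. By Theorem 3.1, CHAMP has coverage above 0.95 in each row.

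**Table 1.** Constants and coverage in example (1.3).

| $k$ | $c_\alpha$ | $s_\alpha$ | $s_\alpha^2/c_\alpha^2$ | Coverage of (1.1) with $c=c_\alpha$ |
|---|---|---|---|---|
| 3 | 1.92 | 1.95 | 1.04 | 0.945 |
| 5 | 2.16 | 2.23 | 1.07 | 0.940 |
| 10 | 2.42 | 2.53 | 1.10 | 0.932 |

## 6 Conclusion

Measured in standard errors of differences, no known covariance makes it harder to find the best mean than a balanced design does. The Bonferroni-size constant needed by (1.1) comes from treating the two members of each pair symmetrically. Two questions remain. One is whether the handicaps can always be taken of the form $h_{ij}=a_j-a_i$. The other is whether the exact Student version holds without Condition 4.1.

---

# Supplement to "CHAMP: Handicapped Pairwise Confidence Set for the Best of Correlated Means"

## S.1 Proofs for Section 3.1

### S.1.1 Auxiliary lemmas

The first lemma provides the path. It rests on a classical embedding of Schoenberg (1938).

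**Lemma S.1.** *For $s>0$, the array $\rho+s$ consists of the standard errors of a Gaussian vector with nonsingular covariance.*

*Proof.* Write $\rho_{ij}=|p_i-p_j|$ with $p_i\in\mathbb R^k$. For a standard Gaussian vector $g$,
$$|p_i-p_j|=\sqrt{\pi/2}\ \operatorname E\int_{\mathbb R}\big(1_{\{\langle g,p_i\rangle>u\}}-1_{\{\langle g,p_j\rangle>u\}}\big)^2du .$$
Thus the $\rho_{ij}$ are squared distances in a Hilbert space, and there is a centered Gaussian vector $\eta$ with $\operatorname{Var}(\eta_i-\eta_j)=\rho_{ij}$. Take $\varepsilon$, $\eta$ and $Z\sim N(0,I)$ independent. The vector $\varepsilon+\sqrt{2s}\,\eta+sZ/\sqrt2$ is nonsingular, and its differences have variance $\rho_{ij}^2+2s\rho_{ij}+s^2$. ∎

The next lemma collects standard facts about $G(b;C)=\Pr\{Y\le b\}$, where $Y\sim N(0,C)$ and the inequality is coordinatewise.

**Lemma S.2.** *The function $G$ is jointly continuous wherever $C$ has positive diagonal. For nonsingular $C$, it is positive and smooth, and the following hold.*

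*(i) Along a smooth path $C(s)$, with $b$ fixed, $\frac{d}{ds}G=\frac12\sum_{j,l}\dot C_{jl}\,\partial_j\partial_lG$.*

*(ii) Let $\Psi$ be the distribution function of $(Y_l-Y_jC_{jl}/C_{jj})_{l\ne j}$, and let $\beta_l=b_l-b_jC_{jl}/C_{jj}$. Then*
$$\partial_jG=C_{jj}^{-1/2}\varphi\big(b_jC_{jj}^{-1/2}\big)\Psi(\beta)>0,\qquad \partial_j\partial_lG=\partial_jG\cdot\partial_l\log\Psi(\beta)\quad(l\ne j),$$
$$C_{jj}\,\partial_j^2G=-b_j\,\partial_jG-\sum_{l:\,l\ne j}C_{jl}\,\partial_j\partial_lG .$$

*(iii) The function $\log G$ is strictly concave in $b$. Hence, for $b\ne b'$,*
$$\langle\nabla\log G(b)-\nabla\log G(b'),\,b-b'\rangle<0 .$$

*Proof.* Continuity follows by writing $Y=C^{1/2}Z$ and using dominated convergence, since no $Y_j$ has an atom. Part (i) is the heat equation for the Gaussian density, integrated over the orthant (Plackett, 1954). The first formula in (ii) follows by conditioning on $Y_j$. The other two follow by differentiating it in $b_l$ and in $b_j$.

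For (iii), let $f$ be the density of $Y$. Apply the Prékopa–Leindler inequality (Prékopa, 1973) to $f1_{\{y\le b\}}$, $f1_{\{y\le b'\}}$ and $f1_{\{y\le(b+b')/2\}}$. This gives
$$G\{(b+b')/2\}\ge\{G(b)G(b')\}^{1/2}.$$
By Dubuc (1977), equality forces the first two functions to agree almost everywhere up to a translation and a constant factor. Their supports force the translation to be $b'-b$. Then $f(y+b'-b)/f(y)$ is constant on an open set, which is possible only if $b=b'$. ∎

For the next two lemmas, fix $c>0$. For $s>0$ and $h\in\mathcal H$, write
$$r=\rho+s,\qquad b=cr+h,\qquad F_i(s,h)=F_i(b;r).$$
Here $\varepsilon$ and the matrices $C^i$ of (2.1) refer to the Gaussian vector with standard errors $r$. For distinct $i,j,l$, put
$$w_{ij}=\frac{\partial F_i}{\partial b_{ij}}>0,\qquad T_{ijl}=\frac{\partial^2F_i}{\partial b_{ij}\,\partial b_{il}}=T_{ilj}.$$

For a pair $i\ne j$, consider the residuals
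$$\xi_l=(\varepsilon_l-\varepsilon_i)-\frac{C^i_{jl}}{r_{ij}^2}(\varepsilon_j-\varepsilon_i),\qquad l\ne i,j .$$
By (2.1),
$$C^i_{jl}+C^j_{il}=r_{ij}^2.\tag{S.1}$$
Hence $\xi$ is unchanged when $i$ and $j$ are exchanged. Denote its distribution function by $\Psi_{ij}=\Psi_{ji}$. The covariance of $\xi$ is nonsingular by Lemma S.1. Set
$$\beta^{ij}_l=b_{il}-b_{ij}\,C^i_{jl}/r_{ij}^2,\qquad l\ne i,j.$$
Lemma S.2(ii) gives
$$T_{ijl}=w_{ij}\,\partial_l\log\Psi_{ij}(\beta^{ij}).\tag{S.2}$$
So the faces $(i,j)$ and $(j,i)$ are governed by the same log-concave function, evaluated at two points. The following identity is the main step.

**Lemma S.3.** *Suppose that positive numbers $\mu_1,\dots,\mu_k$ satisfy*
$$\mu_iw_{ij}=\mu_jw_{ji}=:m_{ij}\qquad\text{for all }i\ne j.\tag{S.3}$$
*Then, with $h$ held fixed,*
$$\sum_i\mu_i\,\partial_sF_i=\frac1{2c}\sum_{i<j}m_{ij}\big\langle\nabla\log\Psi_{ij}(\beta^{ij})-\nabla\log\Psi_{ij}(\beta^{ji}),\ \beta^{ij}-\beta^{ji}\big\rangle\le0 .\tag{S.4}$$
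*The inequality is strict unless all $\rho_{ij}$ are equal.*

*Proof.* In sums attached to $F_i$, the indices $j$ and $l$ differ from $i$.

**Step 1 (Differentiation).** We have $\partial_sb_{ij}=c$ and $\partial_sC^i_{jj}=2r_{ij}$, while $\partial_sC^i_{jl}=r_{ij}+r_{il}-r_{jl}$ for $j\ne l$. By Lemma S.2(i),
$$\partial_sF_i=c\sum_jw_{ij}+\sum_jr_{ij}\frac{\partial^2F_i}{\partial b_{ij}^2}+\frac12\sum_{j\ne l}(r_{ij}+r_{il}-r_{jl})T_{ijl}.$$
Substitute the last formula of Lemma S.2(ii), and use $c-b_{ij}/r_{ij}=-h_{ij}/r_{ij}$. This gives
$$\partial_sF_i=-\sum_j\frac{h_{ij}}{r_{ij}}\,w_{ij}+\sum_{j\ne l}v_{ijl}\,T_{ijl},\tag{S.5}$$
where
$$v_{ijl}=\frac{r_{ij}+r_{il}-r_{jl}}2-\frac{C^i_{jl}}{r_{ij}}=\frac{(r_{jl}-r_{il})(r_{jl}+r_{il}-r_{ij})}{2r_{ij}}.\tag{S.6}$$
Multiply (S.5) by $\mu_i$ and sum over $i$. The first term contributes $-\sum_{i\ne j}m_{ij}h_{ij}/r_{ij}$. This is zero, because $m$ and $r$ are symmetric and $h$ is antisymmetric.

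**Step 2 (Pairing the faces).** By (S.1) and $b_{ij}+b_{ji}=2cr_{ij}$,
$$\beta^{ij}_l-\beta^{ji}_l=b_{il}-b_{jl}+b_{ji}-(b_{ij}+b_{ji})\frac{C^i_{jl}}{r_{ij}^2}=2c\,v_{ijl}+\kappa_{ijl},\tag{S.7}$$
where $\kappa_{ijl}=h_{il}+h_{lj}+h_{ji}$. Since $\kappa_{ilj}=-\kappa_{ijl}$ and $T_{ilj}=T_{ijl}$, we have $\sum_{j\ne l}\kappa_{ijl}T_{ijl}=0$. By (S.2), therefore,
$$\sum_{j\ne l}v_{ijl}T_{ijl}=\frac1{2c}\sum_jw_{ij}\big\langle\nabla\log\Psi_{ij}(\beta^{ij}),\ \beta^{ij}-\beta^{ji}\big\rangle .$$
Multiply by $\mu_i$, sum over $i$, and combine the terms $(i,j)$ and $(j,i)$ using (S.3). This proves the identity in (S.4). Every summand there is nonpositive by Lemma S.2(iii).

**Step 3 (Equality).** If the sum vanishes, then $\beta^{ij}=\beta^{ji}$ for all pairs, again by Lemma S.2(iii). Adding (S.7) for $(i,j,l)$ and for $(i,l,j)$ gives $v_{ijl}+v_{ilj}=0$.

Label any triple so that $r_{jl}$ is its largest side. By (S.6), both $v_{ijl}$ and $v_{ilj}$ are nonnegative, and the second factors of their numerators are positive. Hence $r_{jl}=r_{il}=r_{ij}$. Every triple is equilateral, so all $\rho_{ij}$ are equal. ∎

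Optimal handicaps supply the balance relation (S.3).

**Lemma S.4.** *Let $\lambda_i>0$ with $\sum_i\lambda_i=1$, and put*
$$L_\lambda(s,h)=\sum_i\lambda_i\log F_i(s,h),\qquad g_\lambda(s)=\max_{h\in\mathcal H}L_\lambda(s,h).$$
*For $s>0$, the maximum is attained at a unique point $h_\lambda(s)$. The function $g_\lambda$ is nonincreasing on $(0,\infty)$, and strictly decreasing if the design is not balanced. Moreover, $g_\lambda(s)\ge\log D_k(c)$.*

*Proof.* All terms of $L_\lambda$ are nonpositive. By (2.3), for all $i\ne j$,
$$L_\lambda(s,h)\le\lambda_i\log\Phi(c+h_{ij}/r_{ij}).$$
On a compact subinterval of $(0,\infty)$, the value $L_\lambda(s,0)$ is bounded below. So on that interval the maximization can be restricted to one compact subset of $\mathcal H$. By Lemma S.2(iii), $L_\lambda(s,\cdot)$ is strictly concave, and the maximizer is unique.

The envelope theorem of Danskin (1967) states that the maximum of a continuously differentiable family over a compact set is differentiable wherever the maximizer is unique, with derivative equal to the partial derivative at that maximizer. Thus
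$$g_\lambda'(s)=\sum_i\mu_i\,\partial_sF_i(s,h_\lambda(s)),\qquad\mu_i=\lambda_i/F_i(s,h_\lambda(s)).$$
The first-order condition in the free variable $h_{ij}=-h_{ji}$ is $\mu_iw_{ij}-\mu_jw_{ji}=0$, which is (S.3). Lemma S.3 now gives the two monotonicity statements.

For $s'>s$, it follows that $g_\lambda(s)\ge g_\lambda(s')\ge L_\lambda(s',0)$. As $s'\to\infty$, the correlations $C^i_{jl}/(r_{ij}r_{il})$ with $j\ne l$ tend to $1/2$. Hence $F_i(s',0)\to D_k(c)$ for every $i$. ∎

The last lemma shows that handicaps cannot help in a balanced design.

**Lemma S.5.** *Suppose that $\rho_{ij}=\rho_0$ for all $i\ne j$. For any array $b$ with off-diagonal average $\bar b$,*
$$\min_iF_i(b;\rho)\le D_k(\bar b/\rho_0).$$

*Proof.* Here $F_i$ is the value, at the $i$th row of $b$, of one symmetric log-concave function of $k-1$ variables. Averaging over rows and over permutations of the variables gives $k^{-1}\sum_i\log F_i\le\log D_k(\bar b/\rho_0)$. ∎

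### S.1.2 Proof of Theorem 3.1

Write $M(s)=M(\rho+s,c)$, which is well defined by Lemma S.1.

**Step 1 (The case $s>0$).** The set
$$\{y\in\mathbb R^k:\text{ for some }h\in\mathcal H,\ y_i\le\log F_i(s,h)\text{ for all }i\}$$
is convex. It is disjoint from the open orthant $\{y:y_i>\log M(s)\text{ for all }i\}$. A separating hyperplane gives weights $\lambda_i\ge0$, summing to one, such that
$$\sum_i\lambda_i\log F_i(s,h)\le\log M(s)\qquad\text{for all }h\in\mathcal H.$$
Equality holds at a maximizer in (2.2).

If $\lambda_j=0<\lambda_i$, increasing $h_{ij}$ from that maximizer would strictly increase the left side, since $w_{ij}>0$. Hence all the weights are positive, and $\log M(s)=g_\lambda(s)$. For $s'>s$, Lemma S.4 yields
$$\log M(s)=g_\lambda(s)\ge g_\lambda(s')\ge\max\{\log M(s'),\ \log D_k(c)\}.$$
The first inequality is strict if the design is not balanced.

**Step 2 (The case $s=0$).** Let $s_n\downarrow0$, and let $h_n$ attain $M(s_n)$. Since $M(s_n)\ge D_k(c)$, inequality (2.3) shows that the $h_n$ are bounded. Pass to a convergent subsequence and use the continuity in Lemma S.2. This gives
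$$M(0)\ge\lim_nM(s_n)\ge M(s)\qquad\text{for every }s>0.$$
Thus $M$ is nonincreasing on $[0,\infty)$ and $M(0)\ge D_k(c)$, strictly if the design is not balanced.

For a balanced design, $c\rho+h$ has off-diagonal average $c\rho_0$. Lemma S.5 then gives $M(0)=D_k(c)$. ∎

## S.2 Proofs for Sections 3.2 and 3.3

### S.2.1 Proof of Theorem 3.2

By Theorem 3.1, $F_i(b;\rho)\ge1-\alpha$ for every $i$. Then (2.3) gives $b_{ij}\ge z_\alpha\rho_{ij}\ge0$, and (2.4) gives the upper bound on $b_{ij}$.

Let $i=i^*$, and work on the event
$$E_i=\{\varepsilon_j-\varepsilon_i\le b_{ij}\text{ for all }j\ne i\},$$
which has probability at least $1-\alpha$. On this event,
$$X_j-X_i\le b_{ij}-(\theta_i-\theta_j)\le b_{ij}\qquad\text{for all }j.$$
Hence $i\in\mathcal A$, and $\theta_i-\theta_j\le X_i-X_j+b_{ij}\le U_j$. If $j\in\mathcal A$, then $X_i-X_j\le b_{ji}$, so
$$\theta_i-\theta_j\le b_{ji}+b_{ij}=2c_\alpha\rho_{ij}.\qquad∎$$

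### S.2.2 Proof of Theorem 3.3

CHAMP is valid, and its width is at most $c_\alpha$ by (2.4). If the design is not balanced, Theorem 3.1 gives $F_i(c_\alpha\rho+h;\rho)>1-\alpha$ for all $i$. By continuity, the same $h$ gives a valid rule with some $c<c_\alpha$.

Now let the design be balanced, and let $\mathcal S$ be valid with finite width. Put $b=b(\mathcal S)$. Its entries are finite, because each index is retained for some $x$. At $\theta=0$ every mean is largest, and $i\in\mathcal S(X)$ implies $\varepsilon_j-\varepsilon_i\le b_{ij}$ for all $j$. By Lemma S.5,
$$1-\alpha\le\min_iF_i(b;\rho)\le D_k(\bar b/\rho_0)\le D_k(W(\mathcal S)).$$
Since $D_k$ is strictly increasing, $W(\mathcal S)\ge c_\alpha$. ∎

### S.2.3 Proof of Theorem 3.4

*Part 1.* On $E_i$,
$$X_j-X_i\le b_{ij}-c_\alpha\rho_{ij}=h_{ij}\qquad\text{for all }j\ne i.$$
Ties have probability zero, so $\hat\imath=i$ almost surely on $E_i$.

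*Part 2.* Scale so that $V=I/2$, and let $c>0$. Put the uniform prior on the $k$ vectors $\theta=ce_i$, where $e_i$ is the $i$th coordinate vector. The Bayes rule selects the largest observation and succeeds with probability $D_k(c)$. So every rule succeeds with probability at most $D_k(c)$ at one of these vectors. This is less than $1-\alpha$ if $c<c_\alpha$.

*Part 3.* For the matrix in (1.3) and $\theta=ce_1$, the first observation is largest with probability $\Phi(c)^{k-1}$. Hence $c\ge s_\alpha$ is necessary.

Strict convexity of $x\mapsto x^{k-1}$ in (1.2) gives $D_k(c)>\Phi(c)^{k-1}$, so $c_\alpha<s_\alpha$. Finally, for independent standard normals $Z_j$, the numbers $s_\alpha$ and $\sqrt2\,c_\alpha$ are the $(1-\alpha)$-quantiles of $\max_{j\ge2}Z_j$ and $\max_{j\ge2}Z_j-Z_1$. Both variables, divided by $\sqrt{2\log k}$, tend to 1 in probability. ∎

## S.3 Proofs for Section 4

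### S.3.1 Proof of Theorem 4.1

Let $s>0$ and $\lambda_i=1/k$. A permutation $\pi$ that preserves $\rho$ also preserves $\rho+s$. Hence $L_\lambda(s,\cdot)$ is invariant under $h_{lm}\mapsto h_{\pi(l)\pi(m)}$, and so is its unique maximizer. Choosing $\pi$ to exchange $i$ and $j$ gives $h_{ij}=h_{ji}=-h_{ij}$. Thus $h_\lambda(s)=0$.

The same permutations show that all $F_i(s,0)$ are equal. Therefore
$$\log F_i(s,0)=g_\lambda(s)\ge\log D_k(c).$$
Letting $s\downarrow0$ proves the first statement.

For the second, condition on $S$ and apply the first with $c=c_{\alpha,\nu}S/\sigma>0$. This gives $\Pr(E_i)\ge\operatorname E D_k(c_{\alpha,\nu}S/\sigma)=1-\alpha$. The rest of the proof of Theorem 3.2 is unchanged. ∎

### S.3.2 Proof of Theorem 4.2

Given $\hat\rho$, the allowances are fixed and satisfy $F_i(b;\hat\rho)\ge1-\alpha$. By independence,
$$\Pr(E_i\mid\hat\rho)\ge1-\alpha-e(\hat\rho).$$
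Take expectations and argue on $E_i$ as in the proof of Theorem 3.2. ∎

## S.4 Additional related literature

Subset selection with unequal sample sizes or variances is studied by Gupta and Huang (1976) and Berger and Gupta (1980). Hsu (1996) treats unbalanced comparisons with the best by computing a separate critical value for each candidate. In example (1.3), the value for index 1 is $s_\alpha$. Confidence sets for the best of several fitted models are constructed by Hansen, Lunde and Nason (2011) and Lei (2020).

Mulgund (2026) combines first-order conditions at an extremal covariance with log-concavity of the Gaussian masses of faces. Jin et al. (2026) compare two adjacent faces of one polyhedron through an inequality of Brunn–Minkowski type. Our argument shares these two general ideas, although it uses none of their results. Here the optimization is over thresholds, the paired faces belong to different polyhedra, and the comparison runs along the path $\rho+s$.

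## References

Bechhofer, R. E. (1954). A single-sample multiple decision procedure for ranking means of normal populations with known variances. *Ann. Math. Statist.* 25, 16–39.

Berger, R. L. and Gupta, S. S. (1980). Minimax subset selection rules with applications to unequal variance (unequal sample size) problems. *Scand. J. Statist.* 7, 21–26.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45, 2309–2352.

Clark, G. M. and Yang, W. (1986). A Bonferroni selection procedure when using common random numbers with unknown variances. *Proc. Winter Simulation Conference*, 313–315.

Danskin, J. M. (1967). *The Theory of Max-Min and Its Application to Weapons Allocation Problems.* Springer.

Dubuc, S. (1977). Critères de convexité et inégalités intégrales. *Ann. Inst. Fourier* 27, 135–165.

Dunnett, C. W. (1955). A multiple comparison procedure for comparing several treatments with a control. *J. Amer. Statist. Assoc.* 50, 1096–1121.

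Edwards, D. G. and Hsu, J. C. (1983). Multiple comparisons with the best treatment. *J. Amer. Statist. Assoc.* 78, 965–971.

Gupta, S. S. (1965). On some multiple decision (selection and ranking) rules. *Technometrics* 7, 225–245.

Gupta, S. S. and Huang, D.-Y. (1976). Subset selection procedures for the means and variances of normal populations: unequal sample sizes case. *Sankhyā B* 38, 112–128.

Hansen, P. R., Lunde, A. and Nason, J. M. (2011). The model confidence set. *Econometrica* 79, 453–497.

Hayter, A. J. (1984). A proof of the conjecture that the Tukey–Kramer multiple comparisons procedure is conservative. *Ann. Statist.* 12, 61–75.

Hayter, A. J. (1989). Pairwise comparisons of generally correlated means. *J. Amer. Statist. Assoc.* 84, 208–213.

Hsu, J. C. (1984). Constrained simultaneous confidence intervals for multiple comparisons with the best. *Ann. Statist.* 12, 1136–1144.

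Hsu, J. C. (1996). *Multiple Comparisons: Theory and Methods.* Chapman & Hall.

Jin, J., Li, J., Tan, H. and Wang, J. (2026). A proof and some consequences of the spherical cap conjecture. arXiv:2612.06442.

Lei, J. (2020). Cross-validation with confidence. *J. Amer. Statist. Assoc.* 115, 1978–1997.

Mulgund, A. (2026). Stochastic domination of Gaussian maxima by the regular simplex. arXiv:2609.28452.

Nelson, B. L. and Matejcik, F. J. (1995). Using common random numbers for indifference-zone selection and multiple comparisons in simulation. *Management Science* 41, 1935–1945.

Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* 41, 351–360.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 335–343.

Schoenberg, I. J. (1938). Metric spaces and positive definite functions. *Trans. Amer. Math. Soc.* 44, 522–536.

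Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* 41, 463–501.
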